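\documentclass[12pt]{amsart}
\usepackage{amssymb}

\numberwithin{equation}{section}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Cor}[Thm]{Corollary}
\newtheorem{Pro}[Thm]{Proposition}
\newtheorem{Lem}[Thm]{Lemma}
\theoremstyle{definition}
\newtheorem{Def}[Thm]{Definition}
\theoremstyle{remark}
\newtheorem{Rem}[Thm]{Remark}
\newtheorem{Exa}[Thm]{Example}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\PP}{\mathbb P}
\newcommand{\M}{\mathcal M}
\newcommand{\E}{\mathcal E}
\newcommand{\g}{\mathfrak g}
\newcommand{\p}{\mathfrak p}
\newcommand{\eps}{\varepsilon}
\newcommand{\ov}{\overline}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\DeclareMathOperator{\aut}{aut}
\DeclareMathOperator{\Div}{Div}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\im}{Im}

\begin{document}

\title[Symmetries and mappings into hyperquadrics]{Symmetries of real algebraic hypersurfaces and mappings into hyperquadrics}
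\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that all infinitesimal CR automorphisms of a weighted homogeneous polynomial model, in any dimension and for any positive weights, are induced from a hyperquadric by a single polynomial mapping. The target has the smallest possible dimension. This proves Kol\'a\v r's conjecture on the origin of nonlinear symmetries (AIM 2010), including the case of unequal weights, where it had been doubted. More generally, the rational symmetries of any real algebraic hypersurface which is not Levi flat are induced from a hyperquadric. For arbitrary germs of symmetries this is false. For holomorphically nondegenerate real algebraic hypersurfaces we find the exact obstruction, which is given by abelian differentials of the first kind. It vanishes on commutators and on the isotropy algebra.
\end{abstract}

\maketitle

\section{Introduction}

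The local equivalence problem for real hypersurfaces in $\C^N$ is closely tied to the description of their symmetries. At Levi nondegenerate points the theory of Chern and Moser \cite{CM} compares a hypersurface with a hyperquadric
\begin{equation}\label{quadric}
H=\{(\zeta,\eta)\in\C^{K-1}\times\C:\ \im\eta=\la\zeta,\zeta\ra\},\qquad K\ge2,
\end{equation}
where $\la\cdot,\cdot\ra$ is a nondegenerate Hermitian form, linear in the first argument. All infinitesimal CR automorphisms of $H$ are projective vector fields.

At points of finite Catlin multitype the role of $H$ is taken over by a model
\begin{equation}\label{model}
M_P=\{(z,w)\in\C^n\times\C:\ \im w=P(z,\bar z)\}.
\end{equation}
In this paper $P$ may be any nonzero real polynomial without pluriharmonic terms which is weighted homogeneous of degree one for some positive weights $\mu_1,\dots,\mu_n$. For holomorphically nondegenerate models with multitype weights, Kol\'a\v r, Meylan and Zaitsev \cite{KMZ} described the graded Lie algebra $\aut(M_P,0)$ of infinitesimal CR automorphisms. Its part of positive weight consists of the generalized rotations $\g_c$, which commute with $\partial_w$, of a component $\g_{nc}$ with weights in $(0,1)$ which does not commute with $\partial_w$, and of $\g_1$. The coefficients of these fields can have arbitrarily high degree.

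In the 2010 AIM problem list on CR mappings, Kol\'a\v r conjectured that the nonlinear symmetries of a model always come from symmetries of a hyperquadric through a holomorphic mapping (see \cite{KM1}). We use the following terminology.

\begin{Def}
Let $M\subset\C^N$ be a real hypersurface and $p\in M$. A holomorphic germ $f:(\C^N,p)\to\C^K$ maps $M$ \emph{CR transversally} into $H$ if $(\im\eta-\la\zeta,\zeta\ra)\circ f$ is a defining function of $M$ at $p$. A vector field $X$ is \emph{induced by $f$} if it is $f$-related to an infinitesimal CR automorphism $\Xi$ of $H$, that is, $df(X)=\Xi\circ f$.
\end{Def}

Transversality excludes trivial solutions such as constant mappings. It also guarantees that every holomorphic field induced by $f$ belongs to $\aut(M,p)$.

Kol\'a\v r and Meylan proved the conjecture for holomorphically nondegenerate models in $\C^3$, first for $\g_c$ in \cite{KM1} and then for all fields of positive weight in \cite{KM2}. The models in $\C^3$ with $\g_c\neq0$ were further classified in \cite{KLM}. In higher dimension the conjecture is proved in \cite{KM3} when all the weights are equal. On the basis of an example, it is suggested there that the statement for $\g_{nc}$ fails for unequal weights. In all these results the mapping is allowed to depend on the vector field.

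Our first theorem settles the conjecture in general. Diagonalizing the Hermitian matrix of coefficients of $P$, we write
\begin{equation}\label{PU}
P(z,\bar z)=\la U(z),U(z)\ra,\qquad U=(U_1,\dots,U_r),
\end{equation}
where the $U_j$ are linearly independent holomorphic polynomials vanishing at $0$ and the form is nondegenerate. Then $f=(U,w)$ maps $M_P$ CR transversally into the corresponding hyperquadric $H\subset\C^{r+1}$.

\begin{Thm}\label{T1}
Let $M_P$ be given by \eqref{model}, with $n\ge1$, and let $f=(U,w)$.
\begin{enumerate}
\item Every $X\in\aut(M_P,0)$ is $f$-related to a unique infinitesimal CR automorphism $\Xi$ of $H$. The map $X\mapsto\Xi$ is a homomorphism of Lie algebras. It is injective if $M_P$ is holomorphically nondegenerate.
\item Let $M_{P'}$ be a second model, with associated $f'$ and $H'$. For every germ of a biholomorphism $\Phi:(M_P,0)\to(M_{P'},0)$ there is a projective transformation $T$ taking $H$ to $H'$ such that $f'\circ\Phi=T\circ f$. In particular, the whole stability group of $M_P$ is induced from $H$.
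\item There is no CR transversal mapping of $(M_P,0)$ into a hyperquadric in $\C^K$ with $K<r+1$.
\end{enumerate}
\end{Thm}

Inserting the classical formula for $\Xi$, we obtain all symmetries of all models.

\begin{Cor}\label{explicit}
A holomorphic vector field $X$ belongs to $\aut(M_P,0)$ if and only if there are $a,b\in\C^r$, $\lambda,s,t\in\R$ and a matrix $A$, skew-Hermitian for $\la\cdot,\cdot\ra$, such that
\begin{align*}
X(U)&=b+(A+\lambda)U+wa+2i\la U,a\ra U+swU,\\
X(w)&=t+2i\la U,b\ra+2\lambda w+2i\la U,a\ra w+sw^2.
\end{align*}
\end{Cor}

\begin{Rem}
For $X\in\g_c$ these equations reduce to $X(U)=AU$ and $X(w)=0$, with $A$ nilpotent. The chains of \cite{KM1}, \cite{KM3} correspond to Jordan chains of $A$. For $X\in\g_{nc}$ we have $s=0$ and $a\ne0$, so that $[\partial_\eta,\Xi]$ is a nontransversal shift of $H$. Thus the assertion on $\g_{nc}$ questioned in \cite{KM3} holds for all weights, provided $\Xi$ is allowed to contain the rotation $A$.
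\end{Rem}

The underlying reason has nothing to do with homogeneity. By a \emph{real algebraic hypersurface} we mean a germ $(M,p)$ in $\C^N$, $N\ge2$, defined by a real polynomial $\rho(Z,\bar Z)$ with $d\rho(p)\neq0$. We may and do assume that $\rho$ is irreducible over $\C$. As in \eqref{PU}, we write
\begin{equation}\label{rhoF}
\rho=\sum_{j=0}^K\eps_j|F_j|^2,\qquad \eps_j=\pm1,
\end{equation}
with linearly independent holomorphic polynomials $F_j$.

\begin{Thm}\label{T2}
Let $M$ be a real algebraic hypersurface which is not Levi flat. Then every rational vector field whose real part is tangent to $M$ is induced by the mapping $[F_0:\dots:F_K]$ from the hyperquadric $\{\sum\eps_j|\xi_j|^2=0\}\subset\PP^K$.
\end{Thm}

The decomposition \eqref{rhoF} and the resulting mapping are classical (\cite{W2}, \cite{D}). Projective linearizations of \emph{birational} CR automorphisms appear in the work of Webster \cite{W2}, Zaitsev \cite{Z1}, and Isaev and Kaup \cite{IK}. The difficulty here is that the flow of a polynomial symmetry need not be birational. For instance, on $\im w=|z|^4$ one has the flow $\big(z(1-tw)^{-1/2},\,w(1-tw)^{-1}\big)$.

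One would like to remove the assumption that the vector field is rational. This turns out to be impossible, and we can say exactly when the conclusion holds.

\begin{Def}
An \emph{algebraic chart} at $p\in\C^N$ is a smooth connected projective variety $W$ with a rational mapping $W\dashrightarrow\C^N$ which is regular and locally biholomorphic at a given point over $p$. We identify a neighbourhood of this point with a neighbourhood of $p$. A \emph{differential of the first kind} is the germ at $p$ of a $1$-form which is holomorphic on the whole of some algebraic chart.
\end{Def}

\begin{Thm}\label{T3}
Let $(M,p)$ be a holomorphically nondegenerate real algebraic hypersurface and $\g=\aut(M,p)$. For $X\in\g$ the following are equivalent.
\begin{enumerate}
\item[(a)] $X$ is induced by some CR transversal holomorphic mapping of $(M,p)$ into some hyperquadric.
\item[(b)] There is no differential of the first kind $\omega$ with $\omega(X)\equiv1$.
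\end{enumerate}
The fields with these properties form an ideal of $\g$, which contains $[\g,\g]$ and every $X\in\g$ vanishing at $p$. A single algebraic CR transversal mapping into a hyperquadric induces the whole ideal.
\end{Thm}

Hence the conclusion of the conjecture holds for the isotropy algebra of every holomorphically nondegenerate real algebraic hypersurface. On the other hand, Example \ref{euler} gives a strictly pseudoconvex real algebraic hypersurface in $\C^2$ with a symmetry that violates (b).

\begin{Rem}
Theorem \ref{T2} fails for Levi flat hypersurfaces, as the field $w^3\partial_w$ on $\im w=0$ shows. A hypersurface which is merely real analytic need not admit any CR transversal mapping into a hyperquadric \cite{Z2}.
\end{Rem}

In Section 2 we fix notation and recall some standard facts. Section 3 contains the main step: a symmetry has no poles on the projective variety which parametrizes the Segre varieties. Section 4 establishes the obstruction. The theorems are proved in Section 5.

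\section{Preliminaries}

Let $(M,p)$ be a real algebraic hypersurface. For a germ $g(Z)$ at $p$ we put $\bar g(\chi)=\ov{g(\bar\chi)}$. For a vector field $X=\sum X^j(Z)\partial_{Z_j}$ we put $\bar X=\sum\bar X^j(\chi)\partial_{\chi_j}$. The complexification of $M$ is the germ
$$\M=\{(Z,\chi):\rho(Z,\chi)=0\}$$
at $(p,\bar p)$. The real part of $X$ is tangent to $M$ if and only if $X+\bar X$ is tangent to $\M$. The holomorphic germs with this property form $\aut(M,p)$.

The Segre varieties are the fibres
$$S_\chi=\{Z:\rho(Z,\chi)=0\},\qquad Q_Z=\{\chi:\rho(Z,\chi)=0\}.$$
The Levi form is the differential of the map $\chi\mapsto T_ZS_\chi$ along $Q_Z$. Consequently, if $M$ is not Levi flat, a general point $(Z_0,\chi_0)\in\M$ has the following property:
\begin{equation}\label{levi}
\begin{gathered}
\text{there are $\chi^1,\chi^2\in Q_{Z_0}$, arbitrarily close to $\chi_0$, such that}\\
\text{$S_{\chi^1}$ and $S_{\chi^2}$ meet transversally at $Z_0$.}
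\end{gathered}
\end{equation}

The hypersurface is \emph{holomorphically nondegenerate} if the relation $\sum a_j(Z)\rho_{Z_j}=0$ on $\M$, with holomorphic (equivalently, meromorphic) germs $a_j$, forces all $a_j$ to vanish. In this case $M$ is not Levi flat, and $\aut(M,p)$ is finite dimensional by a theorem of Stanton \cite{S}.

\begin{Def}
The \emph{multiplier} of $X$ with respect to a function $R(Z,\chi)\not\equiv0$ is $h=(X+\bar X)R/R$. It \emph{splits} if $h=\varphi(Z)+\psi(\chi)$.
\end{Def}

\begin{Lem}\label{split}
Let $R=\sum_{j=0}^K\eps_jF_j(Z)\bar F_j(\chi)$, where $\eps_j=\pm1$ and the $F_j$ are linearly independent holomorphic germs. If the multiplier of a meromorphic vector field $X$ splits, then $X$ is $[F]$-related to a unique projective vector field, and this field is an infinitesimal automorphism of $\{\sum\eps_j|\xi_j|^2=0\}$.
\end{Lem}

\begin{proof}
Since $h$ is real for $\chi=\bar Z$, we can adjust $\varphi$ by a constant so that $h=\varphi+\bar\varphi$. Put $G=X(F)-\varphi F$. Then
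$$\sum\eps_jG_j(Z)\bar F_j(\chi)+\sum\eps_jF_j(Z)\bar G_j(\chi)=0.$$
Evaluating at $K+1$ points $\chi$ at which the vectors $\bar F(\chi)$ are independent, we get $G=AF$ for a constant matrix $A$. The same identity now shows that $A$ is skew-Hermitian for the form $\sum\eps_j|\xi_j|^2$. The projective field defined by $A$ has the required properties.

If a matrix $A'$ defines a projective field vanishing on the image of $[F]$, then $A'F=cF$ for some function $c$. The values of $c$ are eigenvalues of $A'$, so $c$ is constant and $A'$ is scalar. This proves uniqueness.
\end{proof}

If $R$ is a defining function of $M$ at $p$, then $F(p)\ne0$, because $dR(p)\ne0$. In a suitable affine chart $[F]$ is then a CR transversal mapping into a hyperquadric \eqref{quadric}. Here $K\geq2$ unless $M$ is Levi flat.

We shall often use the following remark. Let $\delta$ be a derivation of a discrete valuation ring $\mathcal O\supset\mathbb Q$ with uniformizer $\sigma$, and let $R=u\sigma^e$ with $u$ a unit and $e\ge1$. Since $\delta R/R=\delta u/u+e\,\delta\sigma/\sigma$, we have
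\begin{equation}\label{dvr}
\delta R/R\in\mathcal O\iff\delta\sigma\in(\sigma).
\end{equation}
We also need Seidenberg's theorem \cite{Se}: a derivation of a Noetherian domain containing $\mathbb Q$ maps the integral closure into itself.

Finally, let $V$ be a smooth connected projective variety. The effective divisors on $V$ are parametrized by a scheme $\Div(V)$, which has projective connected components and carries a universal Cartier divisor (\cite[I.1]{Ko}, \cite{Kl}). Addition of divisors and the class map $\Div(V)\to\Pic(V)$ are morphisms. The fibres of the class map are the complete linear systems. The degree in a fixed projective embedding is constant on each component of $\Div(V)$. Hence \emph{a component contains only finitely many divisors supported in a given hypersurface of $V$}.

For Theorems \ref{T1} and \ref{T2} only $V=\PP^N$ is needed. In that case the components of $\Div(V)$ are the projective spaces of forms of a given degree.

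\section{Invariant families of Segre varieties}

We begin with a statement on families of divisors. It shows that a vector field on the parameter space of a family of dimension at least two cannot have poles if it is matched by a rational field on the ambient variety.

\begin{Pro}\label{key}
Let $X'$ be a rational vector field on a smooth connected projective variety $V$. Let $\Bbbk$ be a finitely generated field extension of $\C$ with a $\C$-derivation $X$. Let $Q\subset V_\Bbbk$ be a geometrically integral divisor whose ideal is preserved by $X+X'$ wherever $X'$ is regular. Denote by $Y$ the normalization of the closure of the image of the corresponding point $\Spec\Bbbk\to\Div(V)$.

If $\dim Y\ge2$, then $X$ preserves the subfield $\C(Y)\subset\Bbbk$ and defines a regular vector field on $Y$.
\end{Pro}

\begin{proof}
\emph{Step 1.} Choose a nonempty affine open set $V_0\subset V$ on which $X'$ is regular. Since $\dim Y>0$, the divisor $Q$ lies in no hypersurface defined over $\C$. So it is determined by its ideal $I\subset\Bbbk\otimes\C[V_0]$, and $\Bbbk_0=\C(Y)$ is the smallest field of definition of $I$.

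Let $e_1,e_2,\dots$ be a basis of $\C[V_0]$. The subspace $I$ has a unique reduced echelon basis
$$g_i=e_i+\sum_{j<i,\ j\notin J}c_{ij}e_j,\qquad i\in J,$$
and $\Bbbk_0$ is generated by the $c_{ij}$. By assumption,
$$\sum_jX(c_{ij})e_j\equiv-X'g_i\pmod I.$$
The right hand side lies in $\Bbbk_0\otimes\C[V_0]$, so it is congruent to a $\Bbbk_0$-linear combination of the $e_j$, $j\notin J$. These are independent modulo $I$. Hence $X(c_{ij})\in\Bbbk_0$, and $X$ is a rational vector field on $Y$.

\emph{Step 2.} The morphism $\nu:Y\to\Div(V)$ is finite, and birational onto its image. Let $\mathcal Q\subset Y\times V$ be the pull-back of the universal divisor, and let $Q_y$ be its fibres. Then $\mathcal Q$ is integral, its general fibre is integral, and $X+X'$ is tangent to $\mathcal Q$. In particular, a path which starts on $\mathcal Q$ and runs in a complex trajectory of $X+X'$ stays on $\mathcal Q$.

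As $Y$ is normal, it suffices to show that $X$ has no pole along a prime divisor $D\subset Y$. Suppose that it has a pole of order $m\ge1$ along $D$. Near a general point $y_0\in D$, both $Y$ and $D=\{x=0\}$ are smooth, and
$$X=x^{-m}X_0,\qquad X_0\text{ holomorphic},\quad X_0(y_0)\ne0.$$
Let $\Sigma\subset V$ be the polar divisor of $X'$. Since $\dim D\ge1$, the set $\nu(D)$ is infinite, whereas only finitely many $Q_y$ are supported in $\Sigma$. So we may assume that there is a point $\chi_0\in Q_{y_0}\setminus\Sigma$. There are two cases.

\emph{Case 1: $X_0$ is tangent to $D$.} The holomorphic field $X_0+x^mX'$ is tangent to $\mathcal Q$. On $D\times(V\setminus\Sigma)$ it coincides with $X_0$. Let $\gamma(t)\in D$ be the integral curve of $X_0$ through $y_0$. It follows that the set $Q_{\gamma(t)}\setminus\Sigma$ does not depend on $t$. Thus all $Q_{\gamma(t)}$ are supported in $Q_{y_0}\cup\Sigma$, and $\nu\circ\gamma$ takes finitely many values. This is impossible, since $\nu$ is finite and $\gamma$ is not constant.

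\emph{Case 2: $X_0$ is transversal to $D$ at $y_0$.} Straightening $X_0$, we obtain coordinates $(x,y')$ centred at $y_0$ in which $X=u\,x^{-m}\partial_x$, with $u$ a unit. We replace $x$ by an $(m+1)$-st root of $(m+1)\int_0^x s^mu(s,y')^{-1}ds$. Then
$$X=x^{-m}\partial_x .$$
Let $\phi_t$ be the local flow of $X'$ near $\chi_0$. For $(x,y',\chi)$ close to $(y_0,\chi_0)$, with $x\neq0$, consider the path
$$\vartheta\mapsto\big(xe^{i\vartheta},\,y',\,\phi_{t(\vartheta)}(\chi)\big),\qquad t(\vartheta)=\frac{x^{m+1}\big(e^{i(m+1)\vartheta}-1\big)}{m+1}.$$
It runs in a trajectory of $X+X'$, and $t(\vartheta)$ remains small. At $\vartheta=2\pi/(m+1)$ the time $t(\vartheta)$ returns to $0$. With $\epsilon=e^{2\pi i/(m+1)}\ne1$, we conclude that
$$Q_{(x,y')}\cap\Omega\subset Q_{(\epsilon x,y')}$$
for a fixed neighbourhood $\Omega$ of $\chi_0$ and all small $(x,y')$ with $x\neq0$.

By Hurwitz's theorem, applied to a local equation of $\mathcal Q$, the left hand side is nonempty when $(x,y')$ is small enough. For general $(x,y')$ the divisor $Q_{(x,y')}$ is integral, so it is contained in $Q_{(\epsilon x,y')}$. The two divisors have the same degree, hence they are equal. This contradicts the fact that $\nu$ is birational onto its image.
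\end{proof}

We now apply this to Segre varieties. Let $W$ be an algebraic chart at $p$ and $\ov W$ the conjugate variety. The Zariski closure $\M_W\subset W\times\ov W$ of $\M$ is a prime divisor with local equation $\rho$ at $(p,\bar p)$. It is invariant under $(Z,\chi)\mapsto(\bar\chi,\bar Z)$. Let $\mathfrak s(W)$ be the real Lie algebra of rational vector fields $X$ on $W$ for which $X+\bar X$ is tangent to $\M_W$. Consider the morphism
$$\pi:W\to\Pic(\ov W),\qquad \pi(Z)=\mathcal O(\M_W)|_{\{Z\}\times\ov W}.$$
We trivialize the tangent bundle of $\Pic(\ov W)$ by translations.

\begin{Pro}\label{global}
Assume that $M$ is not Levi flat.
\begin{enumerate}
\item For every $X\in\mathfrak s(W)$, the vector $\tau(X)=d\pi(X)$ is constant.
\item There is a function $R=\sum\eps_jF_j(Z)\bar F_j(\chi)$, with linearly independent $F_j\in\C(W)$ regular at $p$, which is a defining function of $M$ at $p$ and with respect to which the multiplier of every $X\in\ker\tau$ splits.
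\item If $W=\PP^N$, then $\tau=0$ and one can take $R=\rho$.
\end{enumerate}
\end{Pro}

\begin{proof}
\emph{Step 1: the components of the Segre varieties.} Over a finite extension $\Bbbk$ of $\C(W)$, the generic fibre of $\M_W\to W$ is a sum $Q^1+\dots+Q^l$ of distinct geometrically integral divisors. Each $X\in\mathfrak s(W)$ extends uniquely to a derivation of $\Bbbk$. By \eqref{dvr}, each $Q^i$ is invariant under $X+\bar X$. Let $Y_i$ be the variety attached to $Q^i$ in Proposition \ref{key}, with $V=\ov W$.

We claim that $\dim Y_i\geq2$. Near a general point $Z_0\in W$, a branch of $Q^i$ is a holomorphic map $y_i$ into $Y_i$. Let $\chi_0$ be a general point of $Q_{y_i(Z_0)}$. Then $(Z_0,\chi_0)$ is a general point of $\M_W$, and near it $\M_W$ is given by the condition $\chi\in Q_{y_i(Z)}$. Hence every $S_\chi$ through $Z_0$, with $\chi$ near $\chi_0$, contains the germ of the fibre of $y_i$ through $Z_0$. By \eqref{levi} this fibre has codimension at least two, which proves the claim.

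By Proposition \ref{key}, $X$ is a regular vector field on each $Y_i$.

\emph{Step 2: proof of (1).} Let $\pi_i:Y_i\to\Pic(\ov W)$ be the class map, so that $\pi=\sum\pi_i\circ y_i$. For an invariant $1$-form $\kappa$ on $\Pic(\ov W)$, the function $(\pi_i^*\kappa)(X)$ is regular on the projective variety $Y_i$, hence constant. Therefore $(\pi^*\kappa)(X)$ is constant.

\emph{Step 3: a defining function of finite rank.} Let $\alpha:W\to\mathcal A$ be the Albanese map, with $\alpha(p)=0$, and let $L=\mathcal O(\M_W)|_{W\times\{\bar p\}}$. By the theory of divisorial correspondences \cite[Ch.~VI]{La},
$$\mathcal O(\M_W)\cong(L\boxtimes\bar L)\otimes(\alpha\times\bar\alpha)^*\mathcal P,$$
where $\mathcal P$ is a line bundle on $\mathcal A\times\ov{\mathcal A}$ which is trivial on both axes. It corresponds to the homomorphism
$$\Lambda:\mathcal A\to\Pic^0(\ov{\mathcal A})=\Pic^0(\ov W),\qquad \Lambda\circ\alpha=\pi-\pi(p).$$
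By the symmetry of $\M_W$, the transpose of $\Lambda$ is $\bar\Lambda$.

Let $\mathcal A_0$ be the identity component of $\ker\Lambda$, put $B=\mathcal A/\mathcal A_0$, and let $\beta:W\to B$ be the induced map. The bundle $\mathcal P$ is trivial on $\mathcal A_0\times\ov{\mathcal A}$ and on $\mathcal A\times\ov{\mathcal A}_0$. So it is the pull-back of a line bundle $\mathcal P_B$ on $B\times\ov B$. Moreover,
\begin{equation}\label{beta}
d\beta(X)=0\quad\text{and}\quad d\bar\beta(\bar X)=0\qquad\text{for }X\in\ker\tau .
\end{equation}

Choose a line bundle $L_B$ on $B$ so ample that $\mathcal P_B^{-1}\otimes(L_B\boxtimes\bar L_B)$ has a section $\theta$ with $\theta(0,0)\ne0$. Let $R_0$ be the product of $(\beta\times\bar\beta)^*\theta$ and the canonical section of $\mathcal O(\M_W)$. It is a section of $L_1\boxtimes\bar L_1$, where $L_1=L\otimes\beta^*L_B$. We trivialize $L_1$ by a rational section which is regular and nonzero at $p$, and $\bar L_1$ by its conjugate. By the K\"unneth formula,
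$$R_0=\sum_jr_j(Z)e_j(\chi),$$
where the $e_j$ form a basis of $H^0(\ov W,\bar L_1)$ and $r_j\in H^0(W,L_1)$. Near $(p,\bar p)$ we have $R_0=u_0\rho$, with $u_0$ a unit.

\emph{Step 4: the multiplier splits.} Fix $X\in\ker\tau$ and let $h$ be its multiplier with respect to $R_0$. For general $Z$, let $\Theta_Z$ be the divisor of $\theta(\beta(Z),\bar\beta(\cdot))$ on $\ov W$. By \eqref{beta}, $X$ annihilates all functions pulled back by the rational map $\Theta:W\dashrightarrow\Div(\ov W)$.

Let $\Gamma$ be the normalization of the closure of the image of
$$(Q^1,\dots,Q^l,\Theta):\Spec\Bbbk\to Y_1\times\dots\times Y_l\times\Div(\ov W).$$
By Step 1, $X$ preserves the local rings of this closure. By Seidenberg's theorem, it is a regular vector field on the projective variety $\Gamma$. Addition of divisors gives a morphism from $\Gamma$ to the linear system $|\bar L_1|$, whose homogeneous coordinates are the $r_j$. Hence $\Gamma$ is covered by open sets $\Gamma_j$ on which all the ratios $r_i/r_j$ are regular.

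Let $V_0\subset\ov W$ be a nonempty Zariski open set on which $\bar X$ is regular and the chosen section of $\bar L_1$ has no zeros or poles. The function $R_0/r_j$ is regular on $\Gamma_j\times V_0$. It does not vanish identically on any slice $\{y\}\times V_0$, so every component of its zero divisor dominates $\Gamma$. Over $\Bbbk$ these components are the $Q^i$ and the components of $\Theta$. The former are invariant under $X+\bar X$ by Step 1, the latter by \eqref{beta} and \eqref{dvr}. By \eqref{dvr} and the normality of $\Gamma_j\times V_0$, the multiplier
$$\frac{(X+\bar X)(R_0/r_j)}{R_0/r_j}=h-\frac{Xr_j}{r_j}$$
is regular on $\Gamma_j\times V_0$. It follows that for $\chi,\chi'\in V_0$ the difference $h(\cdot,\chi)-h(\cdot,\chi')$ is regular on all of $\Gamma$, hence constant. Fixing $\chi'$, we see that $h$ splits.

\emph{Step 5: reality.} The function $R_0^*(Z,\chi)=\ov{R_0(\bar\chi,\bar Z)}$ is another section of $L_1\boxtimes\bar L_1$. The divisor of $R_0^*/R_0$ is pulled back from $B\times\ov B$. So this quotient is locally constant on the general fibre of $\beta\times\bar\beta$, which is compact. By \eqref{beta} it is annihilated by $X+\bar X$ for all $X\in\ker\tau$.

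Put $c=1/u_0(p,\bar p)$ and $R=cR_0+\bar cR_0^*$. Every $X\in\ker\tau$ has the same multiplier with respect to $R$ as with respect to $R_0$. Moreover, $R$ is a real defining function of $M$ at $p$, and it is a Hermitian form in finitely many sections of $L_1$. Diagonalizing this form, we obtain (2).

If $W=\PP^N$, then $\Pic^0(\ov W)=0$ and $B=0$. We take $\theta=1$ and the trivialization given by the affine chart $\C^N$. Then $R_0=\rho$, which gives (3).
\end{proof}

\section{The obstruction}

In this section we consider holomorphic mappings which need not be algebraic. Let $\mathcal K$ be the field of meromorphic germs in $Z$ at $p$, and $\ov{\mathcal K}$ the field of meromorphic germs in $\chi$ at $\bar p$. Both embed in the field of meromorphic germs on $\M$.

The next lemma combines Webster's use of separate algebraicity \cite{W1} with the transcendence degree method for CR mappings; compare \cite{CMS}, \cite{MMZ}. We prove it in the form that we need.

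\begin{Lem}\label{height}
Assume that $M$ is not Levi flat. Let $\E\subset\mathcal K$ be a finitely generated extension of $\C(Z)$, and let $\p\subset\E\otimes_\C\ov\E$ be the prime ideal of elements vanishing on $\M$. Then $\p$ has height one. Consequently, if $\delta$ is a $\C$-derivation of $\E$ and $\delta\otimes1$ annihilates a nonzero element of $\p$, then $\delta\otimes1$ preserves $\p$.
\end{Lem}

\begin{proof}
Let $\mathcal F$ be the field of germs on $\M$ generated by $\ov{\mathcal K}$ and $Z$. We first show that every $b\in\mathcal K\cap\mathcal F$ is algebraic over $\C(Z)$.

We may assume that $\rho_{\chi_N}(p,\bar p)\ne0$. Write $b=G_1/G_2$ on $\M$, where the $G_i$ are polynomials in $Z$ with coefficients holomorphic in $\chi$. Choose a general point $(Z_0,\chi_0)\in\M$ close to $(p,\bar p)$. Near $Z_0$, the restriction of $b$ to $S_\chi$ is rational for every $\chi$ close to $\chi_0$. Take $\chi^1,\chi^2$ as in \eqref{levi}, and define algebraic functions $s_1,s_2$ near $Z_0$ by
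$$\rho\big(Z,\chi^i+(0,\dots,0,s_i(Z))\big)=0,\qquad s_i(Z_0)=0.$$
Their level sets are Segre varieties, and their differentials are independent. We complete them by linear functions to algebraic coordinates $s_1,\dots,s_N$. Every coordinate line lies in a level set of $s_1$ or of $s_2$. So $b$ is algebraic in each $s_j$ separately. A holomorphic function with this property is algebraic \cite[Ch.~IX]{BM}.

Now let $t=(t_1,\dots,t_d)$ be a transcendence basis of $\E$ over $\C(Z)$. We claim that $t$ is algebraically independent over $\mathcal F$. Otherwise choose a relation $\sum b_\gamma t^\gamma=0$, $b_\gamma\in\mathcal F$, with the least number of terms and with one coefficient equal to $1$. The vector fields
$$\partial_{\chi_j}-\frac{\rho_{\chi_j}}{\rho_{\chi_N}}\,\partial_{\chi_N},\qquad j<N,$$
are tangent to $\M$ and preserve $\mathcal F$, and their common kernel is $\mathcal K$. By minimality they annihilate all the $b_\gamma$. Hence the $b_\gamma$ lie in $\mathcal K\cap\mathcal F$ and are algebraic over $\C(Z)$. This contradicts the choice of $t$.

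The field $\mathcal F$ contains $\bar t$ and the field $\C(\M)$ of rational functions on $\M$. By symmetry, $\bar t$ is algebraically independent over $\C(\M)$. So $(\E\otimes\ov\E)/\p$ has transcendence degree $2N-1+2d$ over $\C$, while $\E\otimes\ov\E$ has transcendence degree $2N+2d$. The latter ring is a localization of the coordinate ring of a smooth affine variety. Thus $\p$ has height one, and the local ring at $\p$ is a discrete valuation ring. The last assertion follows from \eqref{dvr}.
\end{proof}

As a first consequence we recover the algebraicity of infinitesimal automorphisms, which can also be deduced from \cite{BR}.

\begin{Cor}\label{alg}
If $M$ is holomorphically nondegenerate, then the coefficients of every $X\in\aut(M,p)$ are algebraic.
\end{Cor}

\begin{proof}
Let $\E=\C(Z)(X^1,\dots,X^N)$ and let $\delta$ be a derivation of $\E$ over $\C(Z)$. Since $\delta\otimes1$ annihilates $\rho\in\p$, it preserves $\p$. Applying it to $(X+\bar X)\rho\in\p$, we get $\sum\delta(X^j)\rho_{Z_j}=0$ on $\M$. By holomorphic nondegeneracy $\delta=0$. Hence $\E$ is algebraic over $\C(Z)$.
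\end{proof}

\begin{Pro}\label{obstruction}
Let $M$ be holomorphically nondegenerate, and let $X$ be induced by a CR transversal holomorphic mapping $f$ into a hyperquadric. Then there is no differential of the first kind $\omega$ with $\omega(X)\equiv1$.
\end{Pro}

\begin{proof}
Suppose that such an $\omega$ exists on an algebraic chart $W$. Let $\E_0=\C(f)$ and $\E=\C(W)(f)$ be the subfields of $\mathcal K$ obtained by adjoining the components of $f$.

We first show that $\E$ is finite over $\E_0$. The pull-back by $f$ of the equation of the hyperquadric is a nonzero element of $\E_0\otimes\ov\E_0$ which vanishes on $\M$. By Lemma \ref{height}, for every derivation $\delta$ of $\E$ over $\E_0$ the derivation $\delta\otimes1$ preserves $\p$. Applying it to $\rho$, we get $\sum\delta(Z_j)\rho_{Z_j}=0$ on $\M$, so $\delta(Z_j)=0$ for all $j$. Then $\delta$ vanishes on $\C(W)$ and on $\E_0$, so $\delta=0$. This proves finiteness.

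Let $\Xi$ be the projective vector field to which $X$ is $f$-related, and let $Y_f\subset\PP^K$ be the Zariski closure of the image of $f$. Then $\E_0=\C(Y_f)$, the field $\Xi$ is tangent to $Y_f$, and $X$ acts on $\E_0$ as $\Xi$. Being a derivation of $\mathcal K$ which preserves $\E_0$, it also preserves the finite extension $\E$.

The form $\omega$ is holomorphic on a smooth projective model of $\E$. Hence its trace $\omega_0=\operatorname{Tr}_{\E/\E_0}\omega$ is holomorphic on a smooth projective model of $Y_f$, and
\begin{equation}\label{trace}
\omega_0(\Xi)=\operatorname{Tr}_{\E/\E_0}\big(\omega(X)\big)=[\E:\E_0]\neq0.
\end{equation}

Let $G\subset\mathrm{PGL}_{K+1}(\C)$ be the Zariski closure of the flow of $\Xi$. It preserves $Y_f$. It is a connected commutative linear algebraic group, hence a rational variety. For general $y\in Y_f$, the pull-back of $\omega_0$ by the orbit map $g\mapsto gy$ is holomorphic on a smooth projective model of $G$, so it is zero. Therefore $\omega_0(\Xi)$ vanishes at $y$, contradicting \eqref{trace}.
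\end{proof}

\section{Proofs of the main results}

\begin{proof}[Proof of Theorem \ref{T2}]
By Proposition \ref{global} with $W=\PP^N$, the multiplier of every rational symmetry with respect to $\rho$ splits. It remains to apply Lemma \ref{split}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T1}]
The polynomial $\rho=\im w-P$ is irreducible, and $M_P$ is not Levi flat. By \eqref{PU}, $\rho$ is a nondegenerate Hermitian form in the $r+2$ linearly independent functions $F=(1,U,w)$.

(1) Let $X\in\aut(M_P,0)$. Its multiplier $h$ with respect to $\rho$ is a convergent power series. Expand $X=\sum X_\nu$ and $h=\sum h_\nu$ into weighted homogeneous components, giving $w$ weight one. As $\rho$ is homogeneous, $(X_\nu+\bar X_\nu)\rho=h_\nu\rho$. The weights are positive, so each $X_\nu$ is polynomial. By Proposition \ref{global}(3), each $h_\nu$ splits, that is, it contains no mixed monomials. Hence $h$ splits.

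Lemma \ref{split} gives the existence and uniqueness of $\Xi$. Uniqueness implies that $X\mapsto\Xi$ is a homomorphism. If $\Xi=0$, then $X(U)=0$ and $X(w)=0$, so $X\rho=0$. For a holomorphically nondegenerate model this forces $X=0$.

(2) Let $\rho'$ and $F'$ correspond to $M_{P'}$, and write $\rho'\circ\Phi=u\rho$ with $u$ real and $u(0)\ne0$. Let
$$E=\sum\mu_jz_j\partial_{z_j}+w\partial_w$$
be the weighted Euler field of $M_P$. By the proof of (1), the multiplier $h'$ of $\Phi_*E\in\aut(M_{P'},0)$ splits. Since $(E+\bar E)\rho=\rho$, we obtain
$$(E+\bar E)\log|u|=h'\circ\Phi-1 ,$$
and the right hand side has no mixed monomials. The operator $E+\bar E$ multiplies each nonconstant monomial by its weight, which is positive. So $\log|u|$ is pluriharmonic, and $u=\pm|g|^2$ for a holomorphic unit $g$.

Thus $\rho'\circ\Phi=\pm|g|^2\rho$. The two sides are nondegenerate Hermitian forms in the linearly independent systems $F'\circ\Phi$ and $gF$. Complexifying and letting $\chi$ vary, we see that these systems span the same space. Hence $F'\circ\Phi=gTF$ for an invertible matrix $T$, which carries one form to plus or minus the other. The corresponding projective transformation has the required properties.

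(3) A CR transversal mapping into a hyperquadric in $\C^K$ yields a defining function $u\rho$, $u(0)\neq0$, whose Hermitian matrix of Taylor coefficients has rank at most $K+1$. Composing with the weighted dilation by $t>0$ and dividing by $t$ does not change this rank. As $t\to0$, the coefficients converge to those of $u(0)\rho$, whose matrix has rank $r+2$. Hence $r+2\le K+1$.
\end{proof}

Corollary \ref{explicit} follows from part (1) and the transversality of $f$. Indeed, with $(\zeta,\eta)$ in place of $(U,w)$, its right hand sides are the components of the general infinitesimal CR automorphism of $H$ (see \cite{CM}).

\begin{proof}[Proof of Theorem \ref{T3}]
The algebra $\g$ is finite dimensional, and by Corollary \ref{alg} its elements have algebraic coefficients. Finitely many algebraic germs which are holomorphic at $p$ are regular functions on an \'etale neighbourhood of $p$. A smooth projective compactification of this neighbourhood is an algebraic chart $W$ with $\g\subset\mathfrak s(W)$. Let $\tau$ be as in Proposition \ref{global}.

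If $\tau(X)\ne0$, there is an invariant $1$-form $\kappa$ on $\Pic(\ov W)$ with $(\pi^*\kappa)(X)\equiv1$, and $\pi^*\kappa$ is a differential of the first kind. So (b) implies $\tau(X)=0$. By Proposition \ref{global}(2) and Lemma \ref{split}, all $X\in\g$ with $\tau(X)=0$ are induced by the single algebraic CR transversal mapping $[F]$, and thus satisfy (a). Finally, (a) implies (b) by Proposition \ref{obstruction}. Hence both conditions describe $\g\cap\ker\tau$.

Since $\tau(X)=d\pi_p(X(p))$, this subspace contains every field vanishing at $p$. Each form $\omega=\pi^*\kappa$ is closed and takes constant values on $\g$, so
$$\omega([X_1,X_2])=X_1\big(\omega(X_2)\big)-X_2\big(\omega(X_1)\big)=0.$$
Therefore the subspace contains $[\g,\g]$, and in particular it is an ideal.
\end{proof}

We conclude by showing that the obstruction does occur. The example comes from Euler's addition formula for the lemniscatic integral.

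\begin{Exa}\label{euler}
Let $M\subset\C^2$ be defined near $p=(0,i/2)$ by
$$\rho=(w-\bar w)^2+2t\,(|w|^4-1)+t^2(w+\bar w)^2=0,\qquad t=-\tfrac8{15}-|z|^2 .$$
We have
$$\rho(p)=0,\qquad \rho_w(p)=\tfrac{34}{15}\,i,\qquad \rho_z(p)=0,\qquad \rho_{z\bar z}(p)=\tfrac{15}{8}.$$
So $M$ is a strictly pseudoconvex real algebraic hypersurface. The polynomial $\rho$ is quadratic in $w$, and its discriminant gives
$$\rho_w^2=8t(1+t^2)(1-\bar w^4)\quad\text{on }M.$$
Together with the conjugate identity, this yields $(1-w^4)\rho_w^2=(1-\bar w^4)\rho_{\bar w}^2$ on $M$. Take the branch of $\sqrt{1-w^4}$ which is positive at $p$. Since $\rho_{\bar w}(p)=-\rho_w(p)\ne0$, it follows that
$$X=\sqrt{1-w^4}\;\partial_w\in\aut(M,p).$$
The form $\omega=dw/\sqrt{1-w^4}$ is holomorphic on the product of $\PP^1$ with the elliptic curve $y^2=1-w^4$, and $\omega(X)\equiv1$. By Theorem \ref{T3}, no CR transversal holomorphic mapping of $M$ into a hyperquadric, of any dimension and signature, induces $X$.
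\end{Exa}

\end{document}
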